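# A short proof of quenched Euler hydrodynamics for attractive particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahadoran, Guiol, Ravishankar and Saada proved that a bounded attractive misanthrope process on $\mathbb Z$ in an ergodic environment converges almost surely, under hyperbolic scaling, to the entropy solution of a scalar conservation law. We give a short, self-contained proof. Its core is one Gronwall estimate for the total variation of a function of the difference of two height functions. The proof uses no Riemann problem, no Glimm scheme and no labelling of discrepancies. It needs only a first moment of the jump kernel, instead of a third.

## 1. Introduction

### 1.1 The theorem

Fix an integer $K\ge1$ and $0<c\le1$. Let $\mathbf X=\{0,\dots,K\}^{\mathbb Z}$ and $\mathbf A=[c,1/c]^{\mathbb Z}$, with shifts $\tau_i$. Let $Q$ be a shift-ergodic probability measure on $\mathbf A$. In environment $\alpha\in\mathbf A$ and configuration $\eta\in\mathbf X$, a particle jumps from $x$ to $y$ at rate
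$$\Gamma(x,y)=\alpha(x)\,p(y-x)\,b(\eta(x),\eta(y)).$$
Here $p$ is a probability on $\mathbb Z$ and $b\ge0$. As in [5], we assume:

- **(A1)** For each $z\ne0$ there is $n\ge 1$ with $p^{*n}(z)+p^{*n}(-z)>0$.
- **(A2)** $\sum_z|z|p(z)<\infty$.
- **(A3)** $b(0,\cdot)=b(\cdot,K)=0$.
- **(A4)** $b(1,K-1)>0$.
- **(A5)** $b$ is nondecreasing in its first argument and nonincreasing in its second.

Put
$$B=\|b\|_\infty/c,\qquad V=2B\sum_z|z|p(z).$$

We use the graphical construction of [5]. Under $\mathbb P$, *marks* $(s,x,y,v)\in\mathbb R_+\times\mathbb Z^2\times[0,1]$, with $x\neq y$, form a Poisson process of intensity $Bp(y-x)\,ds\,dv$. At time $s$ the mark moves a particle from $x$ to $y$ if $v<\alpha(x)b(\eta(x),\eta(y))/B$.

The *span* $I$ of a mark is the integer interval with endpoints $x$ and $y$. Since $|I|\le2|y-x|$, marks whose span contains a given site arrive at rate at most $V$. By the ergodic theorem, the bonds covered by no span up to a given time cut $\mathbb Z$ into finite pieces, so the dynamics is well defined. All copies of the process use the same marks and the same environment.

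Let $\mathcal M_1$ be the set of laws of $(\alpha,\eta)$ that are shift invariant, are invariant for the dynamics, and have $\alpha$-marginal $Q$. Define $\mathcal M_2$ in the same way for two copies $(\alpha,\eta,\xi)$. The current
$$j(\alpha,\eta)=\sum_{x\le0<y}\big(\Gamma(x,y)-\Gamma(y,x)\big)$$
is continuous by (A2). Proposition 2 will show that the extreme points of $\mathcal M_1$ form a family $(\nu^r)_{r\in\mathcal R}$ indexed by density, where $\mathcal R\subset[0,K]$ is closed and contains $0$ and $K$. Set $G(r)=\nu^r(j)$ on $\mathcal R$, and interpolate linearly on the gaps of $\mathcal R$. This is the flux $G^Q$ of [5].

**Theorem.** *Assume (A1)–(A5). Then $G$ is $V$-Lipschitz, and there is a set $\mathbf A_0$ with $Q(\mathbf A_0)=1$ for which the following holds. Let $u_0:\mathbb R\to[0,K]$ be measurable, and let $\eta_0^N$ be random configurations on a space $(\Omega_0,\mathbb P_0)$ with*
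$$N^{-1}\sum_i\eta^N_0(i)\,\delta_{i/N}\to u_0(x)\,dx\quad\text{vaguely, }\mathbb P_0\text{-a.s.}$$
*Let $u$ be the entropy solution of $\partial_tu+\partial_xG(u)=0$ with initial value $u_0$. Then for every $\alpha\in\mathbf A_0$, $\mathbb P_0\otimes\mathbb P$-a.s., for all $\varphi\in C_c(\mathbb R)$ and $T>0$,*
$$\sup_{t\le T}\Big|\frac1N\sum_i\varphi(i/N)\,\eta^N_{Nt}(i)-\int\varphi(x)u(x,t)\,dx\Big|\longrightarrow0 .$$

This contains Theorem 2.1 of [5], which assumes in addition that $\sum|z|^3p(z)<\infty$.

### 1.2 Previous work and what is new

Rezakhanlou [18] treated homogeneous attractive systems with product invariant measures. Seppäläinen [21] treated totally asymmetric $K$-exclusion with site disorder. The only proof I know of the general theorem is that of [5], surveyed in [6]. The same scheme is used in the recent papers [1, 20]. It has five parts:

1. The equilibria are classified.
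2. The Riemann problem is solved, using a variational formula, a moving observer and a large deviation bound [3, 4].
3. Macroscopic stability is imported from [7, 17], where it is proved by following labelled discrepancies.
4. A finite propagation estimate is imported from [17]. The third moment enters here, and [17] calls that condition "probably nonoptimal".
5. A Glimm-type scheme handles $\mathcal R$-valued data of bounded variation, and a further approximation handles general data [3, 4].

We reprove part 1 and use none of parts 2–5.

The new ingredient is the proof of the comparison principle, Proposition 9. Let $D$ be the difference of the height functions of two copies, and let $\Phi$ be smooth and nondecreasing. A jump across an interval on which the copies are ordered leaves the total variation of $\Phi(D/N)$ *exactly unchanged*. Any other jump, of length $z$, increases it by at most $O(z/N^2)$. A macroscopic space-time box contains only $o(N^2)$ jumps of the second kind. So if $\Phi(D/N)$ vanishes initially, it stays $o(1)$. With an exponential weight, the same estimate gives finite speed of propagation. It then suffices to compare the process with flat profiles.

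Several supporting ideas are known, and we prove the forms we need.

- Lemma 1 goes back to Liggett [15], and Proposition 2 is essentially [5, Proposition 3.1].
- Space-time averaging between two equilibria is used in [2, 4, 5].
- Comparison with flat profiles is standard for growth models whose heights are exactly monotone [14, 19]. In our setting exact monotonicity of heights generally fails once jumps are longer than one.
- Lemma 3 is a doubling of variables in the manner of [9, 13].
- Lemma 5 is a form of the known link between entropy and viscosity solutions [11].

### 1.3 Quoted results

Besides basic measure theory, martingale theory and Birkhoff's theorem, we use three textbook facts.

**(F1)** Let $L$ be the generator of $(\alpha,\eta_t)$ or of $(\alpha,\eta_t,\xi_t)$. A law $\mu$ is invariant if and only if $\mu(Lf)=0$ for every monomial $f$ in finitely many coordinates. After conditioning on $\alpha$, this is the usual criterion with local functions [16, §§I.2–I.3]. Consequently, $\mathcal M_1$ and $\mathcal M_2$ are defined by countably many conditions $\mu(g)=0$ with $g$ continuous, and they are compact.

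**(F2)** For a bounded stationary random field on $\mathbb Z\times\mathbb Z_+$, the averages over $[-n,n]\times[0,n)$ converge a.s. This is Wiener's ergodic theorem [12, §6.2].

**(F3)** For Lipschitz $G$, the entropy solution exists, takes values in $[0,K]$, and lies in $C([0,\infty);L^1_{\rm loc})$. For each $r\in[0,K]$ it satisfies
$$\partial_t|u-r|+\partial_x\big[\operatorname{sgn}(u-r)(G(u)-G(r))\big]\le0\tag{1}$$
in distributions on $\mathbb R\times(0,\infty)$. See [13] and [8, Chapter 6].

## 2. Equilibria and the flux

For two copies write $d=\eta-\xi$. Suppose a mark from $x$ to $y$ moves a particle of $\eta$ but not of $\xi$. Then (A5) forces $d(x)>0$ or $d(y)<0$. The mark lowers $d(x)$ by one and raises $d(y)$ by one. By symmetry between the copies, we obtain the basic property of this coupling [10]:

**(D)** *If a mark changes $d$, then $|d|$ drops by one at one endpoint and changes by $\pm1$ at the other.*

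Thus $|d(x)|+|d(y)|$ does not increase, while $d(x)+d(y)$ is conserved. In particular, if $d\ge0$ at both endpoints, or $d\le0$ at both, this remains true.

**Lemma 1.** *Under any $\mu\in\mathcal M_2$, almost surely $\eta\le\xi$ or $\eta\ge\xi$.*

*Proof.* Run the pair from $\mu$ during $[0,1]$. Call a mark an *annihilation* if it decreases $|d(x)|+|d(y)|$. The sum $\sum_{|i|\le n}|d(i)|$ has constant mean. Only marks with exactly one endpoint in $[-n,n]$ can increase it. They increase it by at most one and have total rate at most $2V$. So the expected number of annihilations inside $[-n,n]$ is at most $2V$, for every $n$. By shift invariance, a.s. there is no annihilation.

Suppose that $d_0(x)d_0(y)<0$ with positive probability. By (A1), after exchanging $x$ and $y$ if necessary, there are distinct sites $x=x_0,\dots,x_n=y$ with $p(x_{m+1}-x_m)>0$. A mark from $x_m$ to $x_{m+1}$ with $v<c\,b(1,K-1)/B$ moves a particle whenever $x_m$ is not empty and $x_{m+1}$ is not full. A *sweep* is a succession of such marks for $m=0,\dots,n-1$. With positive probability, independently of the initial state, the marks with an endpoint on the path consist of exactly $Kn^2$ successive sweeps.

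Call $\eta$ *packed* if $\eta(x_m)>0$ implies $\eta(x_{m+1})=K$ for all $m<n$. Unless $\eta$ is packed, a sweep increases the integer $\sum_m m\,\eta(x_m)\in[0,Kn^2]$. So on the event above both copies end up packed. Two packed configurations are ordered on the path. Hence
$$\sum_m|d_1(x_m)|=\Big|\sum_md_1(x_m)\Big|=\Big|\sum_md_0(x_m)\Big|<\sum_m|d_0(x_m)|.$$
An annihilation has therefore occurred with positive probability, a contradiction. ∎

Let $\bar\eta_l=(2l+1)^{-1}\sum_{|i|\le l}\eta(i)$ and $\varrho(\eta)=\limsup_l\bar\eta_l$. Under a shift-invariant law, $\varrho$ is a.s. a limit, and it is the conditional expectation of $\eta(0)$ given the shift-invariant events.

The dynamics conserves $\varrho$ a.s. Indeed, the number of jumps across the bond $(i,i+1)$ by time $t$ is dominated by a Poisson variable of mean $Vt$, so it is a.s. $o(|i|)$.

Let $\mathcal R$ be the set of $r$ such that $\varrho=r$ a.s. under some element of $\mathcal M_1$. The empty and full configurations give $0,K\in\mathcal R$.

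**Proposition 2.**

*(a) For $r\in\mathcal R$, this element $\nu^r$ is unique. For $r\le r'$ in $\mathcal R$, some $\mu\in\mathcal M_2$ has marginals $\nu^r,\nu^{r'}$ and is carried by $\{\eta\le\xi\}$.*

*(b) $\mathcal R$ is closed and $G$ is $V$-Lipschitz.*

*(c) The $\nu^r$ are the extreme points of $\mathcal M_1$, and every $\nu\in\mathcal M_1$ satisfies $\nu(j)=\nu(G(\varrho))$.*

*Proof.* (a) Let $\nu,\nu'\in\mathcal M_1$ have a.s. densities $r\le r'$. Start two copies from the shift-invariant law $Q(d\alpha)\nu(d\eta|\alpha)\nu'(d\xi|\alpha)$. Let $\mu$ be a limit point of the time averages of their law. Then $\mu\in\mathcal M_2$, and its marginals are $\nu$ and $\nu'$. The event $\{\eta\ge\xi\}$ is shift invariant, so
$$\mu\big(d(0)\mathbf 1_{\{\eta\ge\xi\}}\big)=(r-r')\,\mu(\eta\ge\xi)\le0 .$$
Hence $\eta=\xi$ a.s. on that event, and Lemma 1 gives $\eta\le\xi$ a.s. It follows that $\mu(|d(i)|)=r'-r$. Taking $r=r'$ gives uniqueness.

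(b) Let $r_n\in\mathcal R$ tend to $r$, and let $\nu\in\mathcal M_1$ be a limit point of $\nu^{r_n}$. The coupling in (a) gives
$$\nu^{r_n}(|\bar\eta_l-r_n|)\le\nu^{r_m}(|\bar\eta_l-r_m|)+2|r_n-r_m|.$$
Let $n$, then $l$, then $m$ tend to infinity. We get $\nu(|\varrho-r|)=0$, so $r\in\mathcal R$.

The values of $\Gamma(x,y)$ in two copies differ by at most $Bp(y-x)(|d(x)|+|d(y)|)$. Integrating against the coupling in (a) gives $|\nu^r(j)-\nu^{r'}(j)|\le V|r-r'|$. Linear interpolation preserves this bound.

(c) Condition $\nu\in\mathcal M_1$ on an event $\{\varrho\in E\}$ of positive probability. The result is shift invariant. It is invariant for the dynamics because $\varrho$ is conserved. Its $\alpha$-marginal is shift invariant and absolutely continuous with respect to the ergodic measure $Q$, so it equals $Q$. The conditioned law therefore lies in $\mathcal M_1$.

Thus an extreme point has a.s. constant density. Conversely, each $\nu^r$ is extreme by uniqueness.

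Since $\mathcal M_1$ is defined by countably many linear conditions, it also follows that $\nu(\cdot\,|\,\varrho=r)\in\mathcal M_1$ for almost every $r$ under the law of $\varrho$. So for almost every $r$ we have $r\in\mathcal R$ and $\nu(\cdot\,|\,\varrho=r)=\nu^r$. This gives $\nu(j)=\nu(G(\varrho))$. ∎

Let us check that $G$ is the flux of [5]. Since $Q$ is ergodic, the extreme points of $\mathcal M_1$ are exactly the extremal invariant and shift-invariant laws whose $\alpha$-marginal is $Q$. These are the measures used in [5]. The identity $L\eta(1)=j-j\circ\tau_1$ shows that $\nu^r(j\,|\,\alpha)$ is shift invariant. It therefore equals $G(r)$ for $Q$-a.e. $\alpha$, which is how [5] defines $G^Q(r)$ on $\mathcal R$.

## 3. A characterization of the entropy solution

This section is deterministic. A *profile* is a Lipschitz function $h:\mathbb R\times[0,\infty)\to\mathbb R$ with $0\le\partial_xh\le K$. The *planes* are the profiles
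$$\ell_r(x,t)=rx-G(r)t,\qquad r\in[0,K].$$
A continuous function $w$ has the *cone property* if
$$w(x,t)\le\max_{|y-x|\le V(t-s)}w(y,s)\qquad\text{for all }x\in\mathbb R,\ 0\le s<t .$$
A profile $h$ is *admissible* if $h-\ell_r$ and $\ell_r-h$ have the cone property for every $r\in[0,K]$. By continuity, it is enough to check rational $r$.

**Lemma 3.** *Two admissible profiles $h,\tilde h$ that agree at time $0$ are equal.*

*Proof.* For $\varepsilon>0$ let
$$m(t)=\sup_{x,y}\Big\{h(x,t)-\tilde h(y,t)-\frac{(x-y)^2}{2\varepsilon}\Big\}.$$
The expression in braces is nondecreasing in $x$ for $x\le y$, and nonincreasing for $x\ge y+K\varepsilon$. We may therefore restrict the supremum to pairs with $r:=(x-y)/\varepsilon\in[0,K]$. For such a pair and $0<\delta\le t$, comparison with $\ell_r$ gives $a,a'\in[-V\delta,V\delta]$ such that
$$h(x,t)\le h(x+a,t-\delta)-ra-G(r)\delta,\qquad \tilde h(y,t)\ge\tilde h(y+a',t-\delta)-ra'-G(r)\delta .$$
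Subtracting,
$$h(x,t)-\tilde h(y,t)\le m(t-\delta)+\frac{(x-y+a-a')^2}{2\varepsilon}-r(a-a')=m(t-\delta)+\frac{(x-y)^2+(a-a')^2}{2\varepsilon}.$$
Hence $m(t)\le m(t-\delta)+2V^2\delta^2/\varepsilon$. Iterating with $\delta=t/n$ and letting $n\to\infty$ gives $m(t)\le m(0)\le K^2\varepsilon/2$. Letting $\varepsilon\to0$ gives $h\le\tilde h$. The reverse inequality follows by symmetry. ∎

Let $\Phi_0(z)=e^{-1/z}$ for $z>0$ and $\Phi_0(z)=0$ for $z\le0$. This function is nondecreasing, and $\Phi_0,\Phi_0',\Phi_0''$ are bounded. Put $C_0=\|\Phi_0\|_\infty+K\|\Phi_0'\|_\infty$. A *test pair* is one of the countably many pairs
$$\Phi(z)=\Phi_0(z-\theta),\qquad\psi(x)=e^{-\kappa|x-x_0|},\qquad\theta,x_0\in\mathbb Q,\quad \kappa\in\{1,2,\dots\}.$$

**Lemma 4.** *A continuous function $w$ has the cone property if, for all test pairs and all $0\le s<t$,*
$$\int\psi(x)\,\Phi(w(x,t))\,dx\le C_0\,e^{(\kappa+1)V(t-s)}\int\psi(x)\,\mathbf 1_{\{w(x,s)\ge\theta\}}\,dx.\tag{2}$$

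*Proof.* Take $x_0\in\mathbb Q$ and a rational $\theta>\max_{|y-x_0|\le V(t-s)}w(y,s)$. Then $w(\cdot,s)<\theta$ on $[x_0-A,x_0+A]$ for some $A>V(t-s)$. Multiply (2) by $\kappa/2$ and let $\kappa\to\infty$. The left side tends to $\Phi(w(x_0,t))$. The right side is at most $C_0e^{(\kappa+1)V(t-s)-\kappa A}$, which tends to $0$. Hence $w(x_0,t)\le\theta$. This proves the cone property at rational points, and continuity gives it everywhere. ∎

The cases $r=0$ and $r=K$ of (1) give $\partial_tu+\partial_xG(u)=0$. So there is a profile $U$ with
$$U(0,0)=0,\qquad\partial_xU=u,\qquad\partial_tU=-G(u).$$
Since $u$ is continuous in time with values in $L^1_{\rm loc}$, we have $\partial_xU(\cdot,t)=u(\cdot,t)$ for every $t\ge0$.

**Lemma 5.** *$U$ is admissible.*

*Proof.* Let $w=\pm(U-\ell_r)$ and $q=-\operatorname{sgn}(w_x)\,w_t$. Then (1) reads $\partial_t|w_x|+\partial_xq\le0$. Almost everywhere,
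$$|q|=|w_t|\le V|w_x|,\qquad |w_x|\,w_t+q\,w_x=0 .$$
Test the inequality against $\beta(t)\psi(x)\Phi'(w)$, where $0\le\beta\in C_c^\infty(0,\infty)$. This is allowed because the function is nonnegative and Lipschitz, and it decays exponentially in $x$ together with its gradient. The terms containing $\Phi''$ cancel by the last identity. So $E(t)=\int\psi\,\Phi'(w)|w_x|\,dx$ satisfies, in distributions,
$$E'\le\int\psi'\,\Phi'(w)\,q\,dx\le\kappa VE .$$
Also $\frac{d}{dt}\int\psi\,\Phi(w)\,dx\le VE$. Therefore the continuous function
$$W(t)=\int\psi\,\big(|\partial_x\Phi(w)|+\Phi(w)\big)\,dx\tag{3}$$
satisfies $W(t)\le e^{(\kappa+1)V(t-s)}W(s)$. The bracket in (3) is at most $C_0\mathbf 1_{\{w\ge\theta\}}$. So (2) holds, and Lemma 4 applies. ∎

Section 5 repeats this computation for the particle system.

## 4. Heights and their limits

The *height function* $H_s$ of a process $\eta_s$ is defined as follows. We require $H_0(0)=0$ and $H_s(i)-H_s(i-1)=\eta_s(i)$. When a particle crosses the bond $(i,i+1)$, $H(i)$ decreases by one if the jump is to the right, and increases by one if it is to the left. Thus $H(i)$ has drift $-j\circ\tau_i$. We extend $H_s$ to $\mathbb R$ by linear interpolation.

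Call $\alpha$ *generic* if $n^{-1}\sum_{i=1}^n\delta_{\tau_{\pm i}\alpha}\to Q$ for both signs. By Birkhoff's theorem, $Q$-a.e. $\alpha$ is generic.

Fix a generic $\alpha$ and two deterministic sequences of initial configurations $\eta_0^N,\xi_0^N$. Let $H^N,\tilde H^N$ be the height functions of the resulting processes, and set
$$h^N(x,t)=N^{-1}H^N_{Nt}(Nx),\qquad\tilde h^N(x,t)=N^{-1}\tilde H^N_{Nt}(Nx).$$

For a span $I$, put $\chi_N(I)=\sum_{i\in I}e^{-|i|/N}$. Since $\sum_{i\in\mathbb Z}e^{-|i|/N}\le 3N$,
$$\chi_N(I)\le3N,\qquad\sum_{x\ne y}Bp(y-x)\,\chi_N(I)\le3VN.\tag{4}$$
In particular, all sums over marks below converge absolutely a.s.

**Lemma 6.** *Let $f_N$ be a predictable function of the mark with $|f_N|\le C\chi_N(I)/N^2$. Let $M^N_t$ be the sum of $f_N$ over the marks in $(0,Nt]$, minus its compensator. Then a.s. $M^N_t\to0$, locally uniformly in $t$.*

*Proof.* By (4), $|f_N|\le3C/N$, and the integral of $f_N^2$ against the intensity up to time $NT$ is at most $9C^2VT/N$. Apply the maximal inequality to the exponential martingales of $\pm\sqrt N M^N$, using $e^z-1-z\le z^2$ for $|z|\le1$. For large $N$ this gives
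$$\mathbb P\Big(\sup_{t\le T}|M_t^N|\ge\varepsilon\Big)\le2\exp\big(9C^2VT-\varepsilon\sqrt N\big).$$
The Borel–Cantelli lemma concludes the proof. ∎

For a rectangle $\Lambda=J\times[s,t]$, define the empirical measure
$$\mu^N_\Lambda=\frac1{|\Lambda|}\iint_\Lambda\delta_{\tau_{\lceil Nx\rceil}(\alpha,\,\eta^N_{Nt'},\,\xi^N_{Nt'})}\,dx\,dt' .$$
Note that $|\Lambda|\,\mu_\Lambda^N(\eta(0))=\iint_\Lambda\partial_xh^N$.

**Lemma 7.** *Almost surely, the following hold.*

*(a) For every $\Lambda$ with rational corners, all limit points of $\mu^N_\Lambda$ lie in $\mathcal M_2$.*

*(b) For every $J$ with rational endpoints, uniformly over bounded $s<t$,*
$$\int_J\big(h^N(x,t)-h^N(x,s)\big)\,dx+|\Lambda|\,\mu^N_\Lambda(j)\to0 .$$

*(c) Every subsequence of $(h^N)$ has a further subsequence that converges locally uniformly to a profile.*

*Proof.* (a) Limit points are shift invariant because of the spatial average. They have $\alpha$-marginal $Q$ because $\alpha$ is generic. For a monomial $f$, consider
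$$N^{-1}\int_Jf\big(\tau_{\lceil Nx\rceil}(\alpha,\eta^N_{Nt},\xi^N_{Nt})\big)\,dx=O(1/N).$$
Its increment at a mark is $O(N^{-2})$, and vanishes unless an endpoint of the mark lies within bounded distance of $NJ$. So Lemma 6 applies to these increments. Their compensator over $(Ns,Nt]$ is $|\Lambda|\mu_\Lambda^N(Lf)$. Hence $\mu^N_\Lambda(Lf)\to0$, and (F1) gives invariance.

(b) Apply Lemma 6 to the increments of $N^{-1}\int_JH^N_{Nt}(\lceil Nx\rceil)\,dx$. Each is at most $N^{-2}$ times the number of sites of $I$ within distance one of $NJ$. The compensator is $-|\Lambda|\mu^N_\Lambda(j)$. The quantity itself differs from $\int_Jh^N(x,t)\,dx$ by $O(1/N)$.

(c) We have $h^N(0,0)=0$ and $0\le\partial_xh^N\le K$. By (b), for $x\in J$,
$$|h^N(x,t)-h^N(x,s)|\le\|j\|_\infty|t-s|+2K|J|+o(1),$$
uniformly over bounded $s,t$. Any compact interval is covered by finitely many arbitrarily short $J$. So the Arzelà–Ascoli argument applies, and the limits are profiles. ∎

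Next we show that every plane is the limit of some copy of the process.

**Proposition 8.** *Let $r\in[0,K]$. For $Q$-a.e. $\alpha$ there is an initial configuration $\zeta_0$ whose rescaled heights converge to $\ell_r$ locally uniformly, $\mathbb P$-a.s.*

*Proof.* Let $\lambda=\max(\mathcal R\cap[0,r])$ and $\rho=\min(\mathcal R\cap[r,K])$. Choose $\vartheta\in[0,1]$ and $\sigma\in\mathbb R$ such that
$$r=(1-\vartheta)\lambda+\vartheta\rho,\qquad G(z)=G(r)+\sigma(z-r)\quad\text{for }z\in[\lambda,\rho].$$
Independently of the marks, sample $(\alpha,\eta_0,\xi_0)$ from the ordered coupling $\mu$ of $\nu^\lambda$ and $\nu^\rho$ in Proposition 2(a). Independently at each site, set $\zeta_0(i)=\xi_0(i)$ with probability $\vartheta$, and $\zeta_0(i)=\eta_0(i)$ otherwise. Then $\eta_s\le\zeta_s\le\xi_s$ for all $s$.

In this proof, $h^N$ and $\mu^N_\Lambda$ refer to $(\alpha,\zeta)$. Lemma 7 applies conditionally on $(\alpha,\zeta_0)$. Birkhoff's theorem and the strong law of large numbers give $h^N(x,0)\to rx$ a.s.

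Put $f_l=|\bar\eta_l-\lambda|+|\bar\xi_l-\rho|$, so that $\operatorname{dist}(\bar\zeta_l,[\lambda,\rho])\le f_l$. Apply (F2) to the stationary field
$$(i,m)\mapsto\int_m^{m+1}f_l(\tau_i\eta_s,\tau_i\xi_s)\,ds .$$
Its averages converge a.s. to a variable $Y_l$ with mean $\mu(f_l)$. This mean tends to $0$ as $l\to\infty$. By Fatou's lemma, $\liminf_lY_l=0$ a.s.

Let $\Lambda$ have rational corners, and let $\nu\in\mathcal M_1$ be a limit point of $\mu^N_\Lambda$. The set $N\Lambda$ lies in a box $[-n,n]\times[0,n)$ with $n=O(N)$. Hence
$$\nu\big(\operatorname{dist}(\bar\zeta_l,[\lambda,\rho])\big)\le C_\Lambda Y_l\qquad\text{for all }l.$$
So $\varrho\in[\lambda,\rho]$ $\nu$-a.s., and Proposition 2(c) gives
$$\nu(j)=G(r)+\sigma\big(\nu(\zeta(0))-r\big).$$

Let $h$ be a subsequential limit of $h^N$, and put $w=h-\ell_r$. By Lemma 7(b), the last identity yields $\iint_\Lambda(w_t+\sigma w_x)=0$ for every rational $\Lambda$. So the Lipschitz function $w$ is constant along the lines $x-\sigma t=\text{const}$. It vanishes at $t=0$, so $w=0$.

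By Lemma 7(c), $h^N\to\ell_r$ a.s. Fubini's theorem now provides a suitable $\zeta_0$ for $Q$-a.e. $\alpha$. ∎

## 5. The comparison principle

We return to a fixed generic $\alpha$ and arbitrary deterministic sequences $\eta_0^N,\xi_0^N$.

**Proposition 9.** *Almost surely, whenever $h^N-\tilde h^N$ converges locally uniformly along a subsequence to a continuous function $w$, this function has the cone property.*

*Proof.* Fix a test pair and integers $k,T\ge1$. There are countably many such choices, so we may discard a null set for each. Constants in $O(\cdot)$ depend only on $K$ and the test pair. Those in $O_k(\cdot)$ may also depend on $k$.

Let $D=H^N-\tilde H^N$, so that $D(i)-D(i-1)=d(i)$. Put
$$\psi_i=\psi(i/N),\qquad F_i=\Phi(D(i)/N),\qquad g_i=\Phi'(D(i)/N)\ge0,\qquad\gamma_i=|F_i-F_{i-1}| .$$
The discrete version of (3) is
$$W=\sum_i\psi_i\,(\gamma_i+F_i/N).$$
We have $\psi_i=O(e^{-|i|/N})$ and $\psi_{i'}\le e^{\kappa|i-i'|/N}\psi_i$. By Taylor's formula,
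$$\gamma_i=g_i|d(i)|/N+O(N^{-2}).\tag{5}$$

*Step 1: an arbitrary mark.* Consider a mark from $x$ to $y$ with span $I$. Write $\Delta$ for the change it causes, and evaluate all other quantities just before it.

If both copies move, or neither does, then $\Delta W=0$. Otherwise $D$ changes by $\pm1$ on $I\setminus\{\max I\}$ and nowhere else. So $\gamma_i$ and $F_i$ are unchanged outside $I$. For $i\in I$,
$$\Delta\gamma_i=g_i\,\Delta|d(i)|/N+O(N^{-2}),\qquad\Delta F_i\le g_i/N+O(N^{-2}).\tag{6}$$
By (D), we can name the endpoints $a,a'$ so that $\Delta|d(a)|=-1$ and $\Delta|d(a')|\le1$. At all other sites $d$ is unchanged. Therefore
$$\Delta W\le\frac{\psi_{a'}g_{a'}-\psi_ag_a}{N}+O\Big(\frac{\chi_N(I)}{N^2}\Big)=O\Big(\frac{\chi_N(I)}{N^2}\Big).\tag{7}$$
The last step sums the bound $|\psi_ig_i-\psi_{i-1}g_{i-1}|=O(e^{-|i|/N}/N)$ along $I$.

*Step 2: a good mark.* Call a mark *good* if $|y-x|\le k$ and either $d\ge0$ on $I$ or $d\le0$ on $I$. Call it *bad* otherwise.

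Consider a good mark that changes $D$. By (D), $d$ keeps its sign on $I$. So $F$ is monotone on $[\min I-1,\max I]$ both before and after the mark. Its values at the two ends of this interval do not change. Hence
$$\sum_{i\in I}\Delta\gamma_i=0,$$
and consequently
$$\Delta W=\sum_{i\in I}(\psi_i-\psi_{a'})\,\Delta\gamma_i+\frac1N\sum_{i\in I}\psi_i\,\Delta F_i .$$
On $I$ we have $\psi_i=\psi_a(1+O_k(1/N))$ and $g_i=g_a+O_k(1/N)$. We now apply (6), up to errors $O_k(\psi_aN^{-3})$.

- In the first sum only $i=a$ contributes. It gives $(\psi_{a'}-\psi_a)g_a/N$, which is at most $\kappa|y-x|\,\psi_ag_a/N^2$.
- The second sum has at most $|y-x|$ nonzero terms. It contributes at most $|y-x|\,\psi_ag_a/N^2$.

Since $d(a)\ne0$, (5) gives $g_a/N\le\gamma_a+O(N^{-2})$. Combining this with (7), every mark satisfies
$$\Delta W\le\frac{(\kappa+1)|y-x|}{N}\,(\psi_x\gamma_x+\psi_y\gamma_y)\,\mathbf 1_{\rm good}+\frac{\chi_N(I)}{N^2}\Big(C\,\mathbf 1_{\rm bad}+\frac{C_k}N\Big),\tag{8}$$
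where $C$ does not depend on $k$.

*Step 3: summing over marks.* The right side of (8) is predictable and is $O_k(\chi_N(I)/N^2)$, because $\gamma_i=O(1/N)$. Let $M^N$ be the associated martingale from Lemma 6. Let $W^N(t)$ be the value of $W$ at time $Nt$. Since
$$\sum_{x\ne y}Bp(y-x)\,|y-x|\,(\psi_x\gamma_x+\psi_y\gamma_y)\le VW,$$
we obtain, for $0\le s\le t\le T$,
$$W^N(t)\le W^N(s)+(\kappa+1)V\int_s^tW^N(t')\,dt'+\varepsilon_{N,k}.\tag{9}$$

To describe the error, let $S_k$ be the event that $d$ takes both a positive and a negative value on $[-k,k]$. If a bad mark has length at most $k$, then $(\tau_i\eta,\tau_i\xi)\in S_k$ for every $i$ in its span. So we can take
$$\begin{aligned}\varepsilon_{N,k}={}&2\sup_{t\le T}|M^N_t|+\frac{3VTC_k}N+6BTC\sum_{|z|>k}|z|p(z)\\&+\frac{CV}N\int_0^T\sum_ie^{-|i|/N}\,\mathbf 1_{S_k}(\tau_i\eta^N_{Nt},\tau_i\xi^N_{Nt})\,dt .\end{aligned}$$
The indicator of $S_k$ is continuous, and $S_k$ is null for every element of $\mathcal M_2$ by Lemma 1. So Lemma 7(a) gives $\mu^N_\Lambda(S_k)\to0$ for $\Lambda=[-A,A]\times[0,T]$ and every integer $A\ge1$. The sites $|i|\ge AN$ contribute at most a constant times $e^{-A}$ to the last term. That term therefore tends to $0$. By Lemma 6 and (A2), almost surely
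$$\lim_{k\to\infty}\limsup_{N\to\infty}\varepsilon_{N,k}=0 .$$
Gronwall's inequality applied to (9) now gives, simultaneously for all $0\le s<t\le T$,
$$W^N(t)\le e^{(\kappa+1)V(t-s)}\,W^N(s)+o(1).\tag{10}$$

*Step 4: the limit.* Suppose $h^N-\tilde h^N\to w$ along a subsequence. Along it,
$$\liminf W^N(t)\ge\int\psi(x)\,\Phi(w(x,t))\,dx .$$
Moreover $N\gamma_i+F_i\le C_0$. If $w(x,s)<\theta$, this quantity vanishes at site $i=\lceil Nx\rceil$ and time $Ns$ for large $N$. By Fatou's lemma,
$$\limsup W^N(s)\le C_0\int\psi(x)\,\mathbf 1_{\{w(x,s)\ge\theta\}}\,dx .$$
So (10) implies (2), and Lemma 4 gives the cone property. ∎

## 6. Proof of the theorem

The Lipschitz bound on $G$ is Proposition 2(b). Let $\mathbf A_0$ be a set of full $Q$-measure consisting of generic environments for which Proposition 8 holds for all rational $r\in[0,K]$. Fix $\alpha\in\mathbf A_0$, and let $\zeta_0^r$ be the corresponding configurations.

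By Fubini's theorem we may assume that the $\eta^N_0$ are deterministic. The hypothesis on them gives
$$h^N(x,0)\to\int_0^xu_0(y)\,dy=U(x,0).$$

Apply Proposition 9 to the pairs $(\eta_0^N,\zeta_0^r)$ and $(\zeta_0^r,\eta_0^N)$, for all rational $r\in[0,K]$. Almost surely, every subsequential limit $h$ of $(h^N)$ is then admissible. It agrees with $U$ at time $0$, so $h=U$ by Lemmas 3 and 5. By Lemma 7(c), $h^N\to U$ locally uniformly, almost surely.

For $\varphi\in C_c^1(\mathbb R)$ it follows that, uniformly in $t\le T$,
$$\frac1N\sum_i\varphi(i/N)\,\eta^N_{Nt}(i)=-\int\varphi'\,h^N(\cdot,t)\,dx+O(1/N)\longrightarrow-\int\varphi'\,U(\cdot,t)\,dx=\int\varphi\,u(\cdot,t)\,dx .$$
Since $0\le\eta\le K$ and $0\le u\le K$, uniform approximation extends this to all $\varphi\in C_c(\mathbb R)$. ∎
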